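\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb,fullpage,hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{proposition}[thm]{Proposition}
\newtheorem{clm}[thm]{Claim}

\newcommand\cH{{\mathcal H}}
\newcommand\cK{{\mathcal K}}
\newcommand\cS{{\mathcal S}}
\newcommand\ha{\hat\alpha}

\title{The growth of Ramsey numbers of Berge cliques}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $R^c(B^rK_n)$ be the least $N$ for which every $c$-coloring of the complete $r$-uniform hypergraph on $N$ vertices contains a monochromatic Berge copy of $K_n$. Gerbner, Methuku, Omidi and Vizer determined this number for $r\ge 2c$ and large $n$, and showed that it is linear in $n$ for $r>c$.

We determine it asymptotically for all $c<r<2c$. The leading coefficient is given by a finite covering problem, and the error is at most $n^{o(1)}$. For $r=2c-1$ and large $n$ we obtain the exact value. For $r=2c-2\ge 6$ we show that the second term has order $\log n$.

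We also improve the lower bound whenever $r\le c\le\binom r2$. For $c=r$ and $s=\lfloor (r-1)/2\rfloor$, we show that $\log R^r(B^rK_n)$ lies between $(\log n)^{1+1/(2s)-o(1)}$ and $O((\log n)^{1+1/s})$.
\end{abstract}

\section{Introduction}

The Ramsey number of a complete graph is exponential in its order. If we color larger sets instead of pairs, and only ask that the edges of the graph be represented by sets of one color, the growth can be much slower. This paper studies how it depends on the size of the sets and on the number of colors.

We write $[c]=\{1,\dots,c\}$, and $\cK_N^r$ for the complete $r$-uniform hypergraph on $N$ vertices. Pairs are called edges and $r$-sets are called hyperedges. Logarithms have base 2. The integers $r\ge3$ and $c\ge 2$ are fixed, and implicit constants may depend on them.

Following Gerbner and Palmer \cite{gp}, a hypergraph $\cH$ is a \textit{Berge-$G$} if the edges of the graph $G$ can be matched bijectively to the hyperedges of $\cH$ so that each edge lies in its partner. The $r$-uniform hypergraphs of this kind form the family $B^rG$. The Ramsey number $R^c(B^rG)$ is the least $N$ such that every $c$-coloring of the hyperedges of $\cK_N^r$ has a monochromatic member of $B^rG$.

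The systematic study of these numbers began in \cite{agy,gmov,stwz}. Gerbner, Methuku, Omidi and Vizer \cite{gmov} proved that, for large $n$, the number $R^c(B^rK_n)$ equals $n$ if $r>2c$ and $n+1$ if $r=2c$. For $c<r<2c$ they showed that
\begin{equation}\label{old}
1+c\left\lfloor\frac{n-2}{c-1}\right\rfloor\le R^c(B^rK_n)\le cn,
\end{equation}
and they lowered the upper bound to $cn/(r-c-1)$ for $r>c+1$ and large $n$. Salia, Tompkins, Wang and Zamora \cite{stwz} proved $R^2(B^3K_n)=2n-3$ for $n\ge5$. Gerbner \cite{ger} showed that the lower bound in \eqref{old} is sharp up to an additive constant when $r=2c-1$. As far as we know, the leading coefficient has not been determined for any $c<r<2c-1$.

For $c\ge r$ the growth is superlinear \cite{ger}. P\'alv\"olgyi \cite{pal} proved that it is exponential for $c>\binom r2$, and asked what happens with fewer colors. This question is tied to the multicolor Erd\H os--Hajnal conjecture \cite{eh}, as Conlon, Fox and R\"odl \cite{cfr} observed for one particular Berge clique, the hedgehog.

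Very recently Hajebi \cite{haj} disproved that conjecture by a general amplification theorem for lexicographic powers; see also Gishboliner, Hajebi and Li \cite{ghl}. His work has a direct consequence for our problem. For $r\le c\le\binom r2$, let $g(r,c)$ be the largest girth of a graph with $r$ vertices and $c$ edges. Theorem 1.1 of \cite{haj} with $h=g(r,c)$, together with the coloring in the proof of Theorem 2.7 there, gives edge-colored graphs with no rainbow cycle of length at most $h$. By Lemma \ref{transfer} below, they yield
\begin{equation}\label{hajebi}
\log R^c(B^rK_n)=\Omega\big((\log n)^{1+1/g(r,c)}\big).
\end{equation}
Thus superpolynomial growth in this range should be credited to \cite{haj}, and we regard \eqref{hajebi} as the best earlier lower bound.

\subsection*{New results}

We begin with the range $c<r<2c$. Let $\cS$ be a family of subsets of $[c]$ with union $[c]$. A \textit{fractional cover} is a function $w:\cS\to[0,\infty)$ with $\sum_{S\ni i}w(S)\ge1$ for every $i\in[c]$. Let $\rho^*(\cS)$ be the least total weight of a fractional cover. For $1\le k<c$ put
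\[
\sigma(c,k)=\min\{\rho^*(\cS):\ [c]\text{ is not the union of at most $k$ members of }\cS\}.
\]
This is the minimum of finitely many linear programs. It is larger than 1, since $\rho^*(\cS)=1$ forces $[c]\in\cS$.

\begin{thm}\label{linear}
Let $c<r<2c$ and $\sigma=\sigma(c,r-c)$. Then
\[
\frac{\sigma}{\sigma-1}\,n-n^{o(1)}\le R^c(B^rK_n)\le\frac{\sigma}{\sigma-1}\,n+O(1).
\]
\end{thm}

The same constant governs covering designs with $c$ blocks, which were studied by Mills \cite{mills} and Todorov \cite{tod}. We record three evaluations. We include their short proofs but do not claim that they are new.

\begin{proposition}\label{values}
\textbf{(i)} $\sigma(c,1)=c/(c-1)$.

\textbf{(ii)} If $k+1\le c\le 3(k+1)/2$, then $\sigma(c,k)=(3k+3-c)/2$.

\textbf{(iii)} If $c=1+q+\dots+q^k$ for a prime power $q$, then $\sigma(c,k)=c/q^k$.
\end{proposition}

Hence the coefficient in Theorem \ref{linear} is $c$ for $r=c+1$, and it is $\frac{3r-4c+3}{3r-4c+1}$ for $5c/3-1\le r<2c$. For the two largest uniformities we can say more.

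\begin{thm}\label{sharp}
\textbf{(i)} If $c\ge3$ and $n$ is large enough, then
\[R^c(B^{2c-1}K_n)=n-1+\left\lfloor\frac{n-2}{c-1}\right\rfloor.\]

\textbf{(ii)} If $c\ge4$, then
\[R^c(B^{2c-2}K_n)=\frac{2c-3}{2c-5}\,n-\Theta(\log n).\]
\end{thm}

In particular, the term $n^{o(1)}$ in Theorem \ref{linear} cannot be replaced by a constant. Next we turn to larger numbers of colors.

\begin{thm}\label{middle}
Let $r\le c\le\binom r2$, and put
\[
s=\left\lfloor\frac{g(r,c)-1}{2}\right\rfloor,\qquad t=\max\left\{1,\left\lfloor\frac{r-1}{2(c-r+1)}\right\rfloor\right\}.
\]
Then
\[
\Omega\left(\Big(\frac{\log n}{\log\log n}\Big)^{1+\frac1{2s}}\right)\le\log R^c(B^rK_n)\le O\left((\log n)^{1+\frac1t}\right).
\]
\end{thm}

Since $2s<g(r,c)$, the lower bound improves the exponent in \eqref{hajebi} for every pair $(r,c)$ in this range. For $r=c=3$ the exponent rises from $4/3$ to $3/2-o(1)$, and for $r=c=4$ from $5/4$ to $3/2-o(1)$. When $c=r$ we have $s=t=\lfloor(r-1)/2\rfloor$, and so
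\[R^r(B^rK_n)=n^{(\log n)^{\Theta(1/r)}}\]
for $n$ large in terms of $r$, with absolute constants in the exponent.

The lower bounds in Theorems \ref{linear} and \ref{middle} come from one construction. A \textit{$c$-colored graph} is a simple graph, not necessarily complete, in which each edge has one color from $[c]$. A subgraph is \textit{rainbow} if its edges have distinct colors. Let $\ha(G)$ be the largest size of a vertex set that, for some $i\in[c]$, spans no edge of color $i$.

\begin{thm}\label{rainbow}
Fix $c\ge2$ and $s\ge1$. For every large $N$ there is a $c$-colored graph $G$ on $N$ vertices that has no rainbow cycle of length at most $2s+2$ and satisfies
\[\log\ha(G)=O\big((\log N)^{2s/(2s+1)}\log\log N\big).\]
\end{thm}

Section \ref{prel} contains the auxiliary lemmas. Section \ref{large} deals with $r>c$, using Theorem \ref{rainbow} for the lower bound. In Section \ref{small}, which does not depend on Section \ref{large}, we prove Theorems \ref{rainbow} and \ref{middle}.

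\section{Preliminaries}\label{prel}

Our general lower bounds use the following observation, which underlies constructions in \cite{cfr,ger,pal}.

\begin{lemma}\label{transfer}
Let $G$ be a $c$-colored graph on $N$ vertices with $\ha(G)<n$. If no $r$-set spans edges of all $c$ colors, then $R^c(B^rK_n)>N$.
\end{lemma}

\begin{proof}
Give each $r$-set a color that it does not span in $G$. For every $i$, any $n$ vertices span an edge of color $i$, and this edge lies in no hyperedge of color $i$.
\end{proof}

For the upper bounds, consider a $c$-coloring of $\cK_N^r$ on a vertex set $V$ with no monochromatic Berge-$K_n$. We call such a coloring \textit{$n$-free}. As in \cite{gmov,ger}, let $E_i$ be the set of edges lying in fewer than $\binom r2$ hyperedges of color $i$, and let $V_i$ be the set of their endpoints. The next lemma is from \cite{gmov}.

\begin{lemma}\label{hall}
In an $n$-free coloring, every $n$-set spans an edge of each $E_i$. In particular, $|V_i|>N-n$.
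\end{lemma}

\begin{proof}
Otherwise each pair of some $n$-set lies in at least $\binom r2$ hyperedges of color $i$. A hyperedge contains only $\binom r2$ pairs, so Hall's theorem assigns distinct hyperedges of color $i$ to these pairs. This is a Berge-$K_n$.
\end{proof}

\begin{lemma}\label{kernel}
In an $n$-free coloring with $N\ge n+r+c\binom r2$, no set of at most $r-2$ vertices spans edges from $c-1$ of the sets $E_1,\dots,E_c$.
\end{lemma}

\begin{proof}
Suppose that $W$ spans an edge of each of $E_1,\dots,E_{c-1}$. We may enlarge $W$ so that $|W|=r-2$. There are fewer than $c\binom r2$ pairs $e\subset V\setminus W$ for which $W\cup e$ has a color other than $c$. Remove from $V\setminus W$ one vertex of each such pair. At least $n$ vertices remain, and $e\mapsto W\cup e$ gives a Berge clique of color $c$ on them.
\end{proof}

The last two lemmas are needed for Theorem \ref{rainbow}. The \textit{level} of a pair of distinct sequences $x,y\in[m]^d$ is the least $j$ with $x_j\ne y_j$. The $d$th \textit{lexicographic power} of a graph $F$ on $[m]$ has vertex set $[m]^d$, and a pair $xy$ of level $j$ is an edge if $x_jy_j\in E(F)$.

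\begin{lemma}\label{lex}
Let $F$ be a graph on $[m]$ with independence number at most $a$. If $X\subseteq[m]^d$ contains no clique of order $2^h$ in the $d$th lexicographic power of $F$, then $|X|\le(a+1)^dm^h$.
\end{lemma}

\begin{proof}
This is clear if $d=0$ or $h=0$. Otherwise split $X$ according to the first coordinate. The parts containing a clique of order $2^{h-1}$ are indexed by an independent set of $F$. Induction on $d$ gives
\[|X|\le a(a+1)^{d-1}m^h+m(a+1)^{d-1}m^{h-1}=(a+1)^dm^h.\qedhere\]
\end{proof}

The following is a colored version of the high-girth construction of Erd\H os \cite{e59}.

\begin{lemma}\label{labels}
Fix $c$ and $\ell\ge3$. Let $D$ be a large integer and $L=D^{4\ell}$. There is a $c$-colored graph $H$ on $[L]$ with girth greater than $\ell$ and maximum degree at most $D^4$, in which any two vertex sets of size at least $L/D$, disjoint or not, are joined by edges of all colors.
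\end{lemma}

\begin{proof}
Take $2L$ vertices. Independently, let each pair receive each particular color with probability $D^3/L$, and be a non-edge with the remaining probability. The expected number of cycles of length at most $\ell$ is $O(D^{3\ell})=o(L)$. By Markov's inequality, the expected number of vertices of degree above $D^4$ is at most $4cL/D=o(L)$. The probability that some color is absent between some two disjoint sets of size at least $L/(3D)$ is at most $c\,3^{2L}e^{-DL/9}=o(1)$.

Take an outcome in which this last event fails and both counts are at most $L/2$. Delete exactly $L$ vertices, including those of large degree and one from each short cycle. The resulting graph is as required, since any two sets of size at least $L/D$ have disjoint subsets of size at least $L/(3D)$.
\end{proof}

\section{Large uniformity}\label{large}

\subsection{The case $c<r<2c$. Proof of Theorem \ref{linear}}\label{seclin}

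Put $k=r-c$. For the lower bound, take a family $\cS$ attaining $\sigma=\sigma(c,k)$ and a fractional cover $w$ of total weight $\sigma$. A rainbow cycle has at most $c$ edges, so Theorem \ref{rainbow} gives a $c$-colored graph $G_0$ on $n$ vertices with no rainbow cycle at all and with $a:=\ha(G_0)=n^{o(1)}$.

Let $x=(n-1-2^ca)/(\sigma-1)$, and take disjoint sets $U_S$ of size $\lfloor w(S)x\rfloor$ for $S\in\cS$. For each color $i$ we have
\begin{equation}\label{missing}
\sum_{S\not\ni i}|U_S|\le(\sigma-1)x=n-1-2^ca.
\end{equation}
Every $S$ omits a color, so $|U_S|\le n$. Place an induced subgraph of $G_0$ on $U_S$ and erase its edges whose colors are not in $S$. Let $G$ be the disjoint union of these graphs.

A set with no edge of color $i$ has at most $a$ vertices in each $U_S$ with $i\in S$. Hence $\ha(G)<n$ by \eqref{missing}. Suppose that an $r$-set spans all colors, and select one edge of each color in it. There is no rainbow cycle, so we get a forest with $r$ vertices and $c$ edges. It has $k$ components. Each component lies in one $U_S$ and uses only colors of $S$. Thus at most $k$ members of $\cS$ cover $[c]$, a contradiction. Lemma \ref{transfer} now gives
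\begin{equation}\label{lowerlin}
R^c(B^rK_n)>\sigma x-2^c=\frac{\sigma}{\sigma-1}\,n-O(a).
\end{equation}

We turn to the upper bound. If $k=1$, then $\sigma/(\sigma-1)=c$ by Proposition \ref{values}(i), and the bound is the one from \cite{gmov} quoted in \eqref{old}. Let $k\ge2$, and consider an $n$-free coloring of $\cK_N^r$. The \textit{type} of a vertex $v$ is the set $\{i:v\in V_i\}$. Put $b=cr^{k+2}$, and call a type \textit{popular} if at least $kb$ vertices have it. At most $C=2^ckb$ vertices have a type that is not popular.

\begin{clm}\label{popular}
The set $[c]$ is not the union of at most $k$ popular types.
\end{clm}

\begin{proof}
Suppose that $S_1\cup\dots\cup S_k=[c]$, where the $S_j$ are popular and may repeat. Choose disjoint $b$-sets $A_1,\dots,A_k$ such that the vertices of $A_j$ have type $S_j$. For each color $i$ fix $j(i)$ with $i\in S_{j(i)}$. For each $v\in A_{j(i)}$ fix an edge $e_i(v)\in E_i$ containing $v$.

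For $(v_1,\dots,v_k)\in A_1\times\dots\times A_k$, the set
\[\{v_1,\dots,v_k\}\cup\bigcup_{i=1}^c e_i(v_{j(i)})\]
has at most $k+c=r$ vertices. Extend it to a hyperedge. A hyperedge arises from at most $r^k$ tuples, so we obtain at least $b^k/r^k\ge b^2/r^k=cbr^2$ distinct hyperedges. However, each one of color $i$ contains one of the at most $b$ edges $e_i(v)$. Their number is therefore at most $cb\binom r2$, a contradiction.
\end{proof}

We may assume $N>n+C$. Let $n_S$ be the number of vertices of type $S$. By Lemma \ref{hall}, the weights $n_S/(N-n-C)$ form a fractional cover by popular types. Claim \ref{popular} gives $\sigma\le N/(N-n-C)$, that is, $N\le\frac{\sigma}{\sigma-1}(n+C)$. \qed

\subsection{Proof of Proposition \ref{values}}

In \textbf{(i)}, every member of an admissible family has at most $c-1$ points, so $\rho^*\ge c/(c-1)$. The family of all $(c-1)$-sets gives equality.

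For \textbf{(ii)}, put $p=c-k-1$, so that $0\le3p\le c$. Take the edges of $p$ disjoint triangles on $[c]$, and the other $c-3p$ points as singletons. A cover needs $c-p=k+1$ of these sets, while $\rho^*=c-3p/2=(3k+3-c)/2$.

Conversely, let $\cS$ be admissible. We may assume that it is closed under taking subsets. Remove a maximal collection of disjoint triples of $\cS$, say $a$ of them. On the remaining points, the pairs of $\cS$ form a graph. Take a maximum matching in this graph, say with $b$ edges, and let $Z$ be the set of its unmatched vertices. Then $c=3a+2b+|Z|$ and $a+b+|Z|\ge k+1$. Consequently
\[|Z|+b/2\ge(3k+3-c)/2.\]

Start with weight 1 on $Z$ and weight 0 elsewhere. If a matching edge has an endpoint with no neighbor in $Z$, give one such endpoint weight $1/2$. Otherwise, since the matching is maximum, its two endpoints have the same unique neighbor in $Z$. In this case set the weights of all three points to $1/2$. In the end every member of $\cS$ has weight at most 1, and the total weight is at least $|Z|+b/2$. Hence $\rho^*(\cS)\ge|Z|+b/2$.

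For \textbf{(iii)}, take the complements of the hyperplanes in a $k$-dimensional projective space of order $q$, each with weight $q^{-k}$. Any $k$ hyperplanes meet, so $\sigma(c,k)\le c/q^k$.

Conversely, suppose $\rho^*(\cS)<c/q^k$, and write $\theta_j=1+q+\dots+q^{j-1}$. By averaging, for every nonempty $Y\subseteq[c]$ some $S\in\cS$ satisfies $|Y\setminus S|<|Y|\theta_k/c<|Y|/q$. So one set leaves fewer than $\theta_k$ points uncovered. If $j\ge2$ and at most $\theta_j-1=q\theta_{j-1}$ points are uncovered, one more set leaves fewer than $\theta_{j-1}$. As $\theta_1=1$, at most $k$ sets cover $[c]$. \qed

\subsection{The cases $r=2c-1$ and $r=2c-2$. Proof of Theorem \ref{sharp}}

For \textbf{(i)}, let $q=\lfloor(n-2)/(c-1)\rfloor$. The lower bound is the construction of \cite{gmov}, with unequal parts allowed. Since $n-2+q\ge cq$, we can split $n-2+q$ vertices into $c$ parts of size at least $q$. Each hyperedge meets some part in at most one vertex, and we color it by the index of such a part. Any $n$-set has two vertices in the $i$th part, and no hyperedge of color $i$ contains both. So the coloring is $n$-free.

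Now suppose that there is an $n$-free coloring on $N=n-1+q$ vertices, with $n$ large. The sets $V_i$ are pairwise disjoint. Indeed, if $e_1\in E_1$ met $e_2\in E_2$, say, then adding edges from $E_3,\dots,E_{c-1}$ would give at most $2c-3=r-2$ vertices, contrary to Lemma \ref{kernel}. As $N\le cq+c-1$, some $V_i$ has at most $q$ vertices. Hence some $n$-set has at most one vertex in $V_i$. It spans no edge of $E_i$, contrary to Lemma \ref{hall}.

\smallskip
For \textbf{(ii)}, we have $k=c-2$ and $\sigma=c-3/2$. The optimal family from Proposition \ref{values}(ii) consists of pairs and singletons. In the construction of Section \ref{seclin} we may therefore use a complete graph on each $U_S$, since a graph with at most two colors has no rainbow cycle. When $|S|=2$, we color it with no monochromatic clique of order greater than $a=\lceil2\log n\rceil$, as in \cite{e47}. Then \eqref{lowerlin} gives the lower bound.

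For the upper bound, take an $n$-free coloring on $N=R^c(B^{2c-2}K_n)-1$ vertices. We have just shown that
\begin{equation}\label{big}
N\ge\frac{2c-3}{2c-5}\,n-O(\log n).
\end{equation}
By Lemma \ref{hall}, every color belongs to a popular type. Claim \ref{popular} then shows that popular types have at most two elements, and that no two popular pairs are disjoint. If one color belonged to all popular pairs, summing $|V_i|$ over the other colors would give $(c-1)(N-n)\le N+O(1)$. This contradicts \eqref{big}. So the popular pairs form a triangle, say on $\{1,2,3\}$, and
\begin{equation}\label{weighted}
\frac{|V_1|+|V_2|+|V_3|}{2}+\sum_{i=4}^c|V_i|\le N+O(1).
\end{equation}

By \eqref{big} we also have $\sum_i|V_i|\ge c(N-n)=N+\Omega(n)$. Hence some pair, say $\{1,2\}$, is the type of $\Omega(n)$ vertices. Moreover $E_1\cap E_2=\emptyset$, because a common edge together with edges from $E_3,\dots,E_{c-1}$ would contradict Lemma \ref{kernel}. By Ramsey's theorem, there is a set $I\subseteq V_1\cap V_2$ of size $\Omega(\log n)$ that spans no edge of $E_i$, for some $i\in\{1,2\}$. The set $I\cup(V\setminus V_i)$ spans no edge of $E_i$ either, so $|V_i|>N-n+|I|$. Now \eqref{weighted} gives
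\[(c-3/2)(N-n)+\Omega(\log n)\le N,\]
which is the required bound. \qed

\section{Small uniformity}\label{small}

\subsection{Avoiding rainbow cycles. Proof of Theorem \ref{rainbow}}

Lexicographic products were used to avoid rainbow triangles in \cite{fgp,cfr}, and lexicographic powers are central to \cite{haj}. Here we thin out a lexicographic power by giving its vertices random labels from a graph of large girth. One round excludes two further cycle lengths.

\begin{lemma}\label{step}
Fix $c\ge2$ and an even $g\ge2$, and let $q$ be a sufficiently large integer in terms of $c$ and $g$. Let $F$ be a $c$-colored graph on $m\ge2^q$ vertices with $\ha(F)\le a$ and with no rainbow cycle of length at most $g$. Then there is a $c$-colored graph $G$ on $m^{q^2}$ vertices with no rainbow cycle of length at most $g+2$ and with
\[\ha(G)\le a^{q^2}m^{8q\log q}.\]
\end{lemma}

\begin{proof}
Let $V(F)=[m]$, and put
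\[d=q^2,\qquad N=m^d,\qquad D=m^{4q},\qquad \ell=3(g+1),\qquad h=\lceil7q\log q\rceil.\]
Take $H$ on $L=D^{4\ell}$ vertices from Lemma \ref{labels}. Let $P$ be the graph on $[L]$ in which two vertices are adjacent if they are the ends of a path with $g+1$ edges in $H$. Its maximum degree is at most $D^{4(g+1)}\le L/D$. It is triangle-free, since a triangle would give a closed walk of odd length $\ell$ in $H$, and hence a cycle of length at most $\ell$.

The vertex set of $G$ is $[m]^d$. Each vertex $x$ receives labels $\lambda_1(x),\dots,\lambda_d(x)\in[L]$, to be chosen below. A pair $xy$ of level $j$ is an \textit{$i$-candidate} if
\begin{itemize}
\item $x_jy_j$ is an edge of color $i$ in $F$, and
\item $\lambda_{j'}(x)\lambda_{j'}(y)\notin E(P)$ for every $j'<j$.
\end{itemize}
It is an edge of color $i$ in $G$ if, in addition, $\lambda_j(x)\lambda_j(y)$ is an edge of color $i$ in $H$.

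\begin{clm}
For any labels, $G$ has no rainbow cycle of length at most $g+2$.
\end{clm}

\begin{proof}
Consider such a cycle, and let $j$ be the least level of its edges. Project the cycle to the $j$th coordinate. Edges of larger level collapse to points. Those of level $j$ form a closed walk in $F$ whose edges have distinct colors. This walk contains a rainbow cycle, so at least $g+1$ edges have level $j$.

The map $\lambda_j$ sends the edges of level $j$ to edges of $H$ with distinct colors, and thus to distinct edges. If the whole cycle has level $j$, we obtain a cycle of length at most $g+2$ in $H$, which is impossible. So exactly one edge $xy$ has larger level, and exactly $g+1$ edges have level $j$. By the girth of $H$, the images of these $g+1$ edges form a path from $\lambda_j(x)$ to $\lambda_j(y)$. Then $\lambda_j(x)\lambda_j(y)\in E(P)$, so $xy$ is not a candidate, a contradiction.
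\end{proof}

Choose all labels uniformly and independently, and fix an order of the vertices. For a nonempty set $X\subseteq[m]^d$, reveal the labels of $X$ one at a time: first $\lambda_1(x)$ for all $x\in X$ in order, then $\lambda_2(x)$, and so on. We define $c+1$ separate rules for \textit{marking} the step $(x,j)$ at which $\lambda_j(x)$ is revealed.

\smallskip
\textbf{Rule 0} is used only if $|X|=2^h$. It marks $(x,j)$ if $\lambda_j(x)\lambda_j(y)\in E(P)$ for some earlier $y\in X$. Given the past, this has probability at most $2^h/D\le m^{-3q}$, since $2^h\le2^{q^2}\le m^q$.

\smallskip
\textbf{Rule $i$}, for $i\in[c]$, is used for every $X$. Let $\Gamma_j$ be the graph of $i$-candidates of level $j$ in $X$. It is determined before any label $\lambda_j$ is revealed. While these labels are being revealed, let $\Lambda(y)$ be the current set of labels $\lambda_j$ seen on the $\Gamma_j$-neighbors of $y$. Call $y$ \textit{saturated} if $|\Lambda(y)|\ge L/D$. Just before step $(x,j)$, let $Y_x$ be the set of unsaturated $\Gamma_j$-neighbors of $x$ that come after $x$. With all sets taken at this moment, the rule marks $(x,j)$ if
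\begin{itemize}
\item[(a)] $x$ is saturated and no edge of color $i$ in $H$ joins $\lambda_j(x)$ to $\Lambda(x)$, or
\item[(b)] $\lambda_j(x)\in\Lambda(y)$ for more than half of the vertices $y\in Y_x$.
\end{itemize}
Given the past, (a) has probability at most $1/D$ by Lemma \ref{labels}, and (b) has probability at most $2/D$ by Markov's inequality. The total is again at most $m^{-3q}$.

\smallskip
For a fixed set and rule, the probability of at least $q|X|$ marks is therefore at most
\[2^{d|X|}m^{-3q^2|X|}\le N^{-2|X|}.\]
Since $(c+1)\sum_{u\ge1}N^uN^{-2u}<1$, we can fix the labels so that each rule makes fewer than $q|X|$ marks on every set $X$ to which it applies. In particular,
\begin{equation}\label{few}
\text{under each rule, at least half of the vertices of $X$ get at most $2q$ marks.}
\end{equation}

\begin{clm}\label{nocandidate}
A set containing no $i$-candidate has at most $(a+1)^dm^h$ vertices.
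\end{clm}

\begin{proof}
Otherwise Lemma \ref{lex} gives a subset $X$ of size $2^h$ that is a clique in the lexicographic power of the $i$th color class of $F$. No pair $xy$ of $X$ is an $i$-candidate, so each has an index $j$ with $\lambda_j(x)\lambda_j(y)\in E(P)$. Assign one such index to each pair. Rule 0 marks the later vertex of the pair at this index.

By \eqref{few}, some set $J$ of at most $2q$ indices is the set of marked indices for at least
\[\frac{2^h}{2(d+1)^{2q}}\ge\frac{q^{7q}}{2(2q^2)^{2q}}\ge3\,(2q)!\]
vertices. All pairs of these vertices have their assigned index in $J$. The Ramsey number of a triangle with $2q$ colors is at most $3\,(2q)!$, so the pairs of some three vertices have the same index $j$. Their labels $\lambda_j$ form a triangle in $P$, a contradiction.
\end{proof}

Now let $X$ be a nonempty set spanning no edge of color $i$ in $G$, and mark its steps by Rule $i$. Call an $i$-candidate $xy$ of level $j$ \textit{clean} if neither $(x,j)$ nor $(y,j)$ is marked.

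\begin{clm}\label{clean}
The set $X$ contains at most $2dL|X|$ clean candidates.
\end{clm}

\begin{proof}
Fix $j$, and let $xy$ be a clean candidate of level $j$, with $x$ before $y$. If $y$ were saturated at its own step, then (a) would mark it, because $X$ spans no edge of color $i$. So $y$ was unsaturated at the earlier step $(x,j)$ too, which means $y\in Y_x$.

By (b), an unmarked step $(x,j)$ enlarges at least $|Y_x|/2$ of the sets $\Lambda(y)$. Each of these $|X|$ sets is enlarged at most $L$ times. Hence the sum of $|Y_x|$ over the unmarked steps $(x,j)$ is at most $2L|X|$. Summing over $j$ proves the claim.
\end{proof}

Consider the vertices of $X$ with at most $2q$ marks. By \eqref{few} and Claim \ref{clean}, the graph of clean candidates on them has average degree at most $8dL$. By Tur\'an's theorem, at least $|X|/(18dL)$ of them span no clean candidate. Classify these vertices $x$ by the set
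\[\{(j,x_j):(x,j)\text{ is marked}\}.\]
There are at most $(dm+1)^{2q}$ classes. Two vertices in one class are marked at the same indices and agree in those coordinates. A candidate formed by them would thus be clean, so no class contains an $i$-candidate. Claim \ref{nocandidate} gives
\[|X|\le18dL(dm+1)^{2q}(a+1)^dm^h.\]
For large $q$ we have $18d\le m$ and $dm+1\le m^2$. Also $L=m^{16\ell q}$ and $(a+1)^d\le 2^da^d\le m^qa^d$. Therefore
\[|X|\le a^dm^{7q\log q+(16\ell+5)q+2}\le a^dm^{8q\log q}.\qedhere\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{rainbow}]
Let $q=\lceil(\log N)^{1/(2s+1)}\rceil$. Color the edges of the complete graph on $2^q$ vertices uniformly at random with $c$ colors. The probability that some set of $u=3cq+1$ vertices misses a color is at most $c(2^qe^{-3q/2})^u<1$. So there is such a colored graph $G_0$ with $\ha(G_0)\le3cq\le q^2$. It has no cycle of length at most 2.

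Apply Lemma \ref{step} successively with $g=2,4,\dots,2s$. By induction, the $j$th graph $G_j$ has no rainbow cycle of length at most $2j+2$, and
\[\log|V(G_j)|=q^{2j+1},\qquad\log\ha(G_j)\le(8j+2)q^{2j}\log q.\]
Any induced subgraph of $G_s$ on $N$ vertices has the required properties.
\end{proof}

\subsection{The case $r\le c\le\binom r2$. Proof of Theorem \ref{middle}}

For the lower bound, take $G$ from Theorem \ref{rainbow} with
\[\log N=\left\lfloor\gamma(\log n/\log\log n)^{1+1/(2s)}\right\rfloor.\]
If the constant $\gamma>0$ is small enough, then $\ha(G)<n$. An $r$-set spanning all colors would contain a rainbow graph with $c$ edges, and thus a rainbow cycle of length at most $g(r,c)\le2s+2$. So Lemma \ref{transfer} applies.

\smallskip
For the upper bound, consider an $n$-free coloring of $\cK_N^r$ with $n$ and $N$ large. Call a vertex set \textit{colorful} if it spans an edge of each $E_i$. A colorful hyperedge of color $i$ contains an edge of $E_i$, so there are at most $c\binom r2\binom N2$ colorful hyperedges. A random $M$-set contains a given hyperedge with probability at most $(M/N)^3$. Hence some set $U_0$ of size $M=\Omega(N^{1/3})$ contains no colorful hyperedge, and therefore no colorful set of size at most $r$. It is enough to prove that $\log M=O((\log n)^{1+1/t})$.

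For nonempty $X\subseteq U_0$, let $\alpha_i(X)$ be the independence number of the graph $E_i$ on $X$. In the spirit of \cite{fgp}, we use the product $\pi(X)=\prod_i\alpha_i(X)$. Lemma \ref{hall} gives $1\le\pi(X)<n^c$.

Call a pair $(A,B)$ of disjoint nonempty subsets of $X$ \textit{separated} if, for some $i$, there is a maximum $E_i$-independent subset of $A$ that sends no edge of $E_i$ to $B$. In that case $\alpha_i(X)\ge\alpha_i(A)+\alpha_i(B)$. All the other factors of $\pi$ are monotone, so
\begin{equation}\label{add}
\pi(X)\ge\pi(A)+\pi(B).
\end{equation}

\textbf{Case 1.} $t=1$. Here we adapt the embedding argument of Erd\H os and Hajnal \cite{eh}; compare \cite{cfr} for $r=c=3$. Put $Q=2r^2(2n)^{r-1}$. We show that every $X\subseteq U_0$ with $|X|\ge Q$ contains a separated pair of sets of size at least $|X|/Q$.

Fix a surjection $\varphi$ from the pairs of $[r]$ onto $[c]$, and take disjoint sets $X_1,\dots,X_r\subseteq X$ of size at least $|X|/(2r)$. For $j=1,\dots,r-1$, try to choose $v_j\in X_j$ that has at least $|X_l|/(2n)$ neighbors in $X_l$ in the graph $E_{\varphi(jl)}$, for every $l>j$. Then replace each such $X_l$ by this neighborhood. All sets keep size at least $r|X|/Q$.

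If every choice succeeded, any $v_r\in X_r$ would complete a colorful $r$-set. So the process stops at some $j$. Then there are $l>j$ and $A\subseteq X_j$ with $|A|\ge|X_j|/r$ such that each vertex of $A$ has fewer than $|X_l|/(2n)$ neighbors in $X_l$ in the graph $E_i$, where $i=\varphi(jl)$. A maximum $E_i$-independent subset of $A$ has fewer than $n$ vertices. Removing its $E_i$-neighbors from $X_l$ leaves a set $B$ with $|B|\ge|X_l|/2$, and $(A,B)$ is the desired pair.

By \eqref{add} and induction, $|X|\ge Q^u$ implies $\pi(X)\ge2^u$ for every integer $u\ge0$. Thus $M<Q^{\lceil c\log n\rceil}$, and $\log M=O((\log n)^2)$.

\smallskip
\textbf{Case 2.} $t\ge2$. Put $p=c-r+1$, so that $2pt\le r-1$. Define $\varepsilon$ by $M^\varepsilon=n^c$. We may assume $\varepsilon\le1/4$, as otherwise $M\le n^{4c}$.

We pass to a critical set, a device familiar from work on the Erd\H os--Hajnal conjecture (see e.g.\ \cite{csss}). Since $\pi(U_0)<|U_0|^\varepsilon$, there is a minimal nonempty $U\subseteq U_0$ with $\pi(U)<|U|^\varepsilon$. Clearly $|U|\ge2$. Write $\mu(A)=|A|/|U|$. By minimality and \eqref{add}, if $A,B\subseteq U$ are disjoint and nonempty, and some $E_i$ has no edge between them, then
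\begin{equation}\label{hole}
\mu(A)^\varepsilon+\mu(B)^\varepsilon<1.
\end{equation}
For nonempty $A\subseteq U$, let $N_i[A]$ consist of $A$ and its $E_i$-neighbors in $U$. Then
\begin{equation}\label{expand}
\mu(N_i[A])\ge\mu(A)^\varepsilon.
\end{equation}
This is trivial if $N_i[A]=U$. Otherwise it follows from \eqref{hole} with $B=U\setminus N_i[A]$, because $\mu(B)^\varepsilon\ge\mu(B)$.

Fix $v\in U$. By \eqref{expand}, it has an $E_i$-neighbor in $U$ for every $i$. Choose $2p$ sequences of $t$ colors from $[r-1]$, with no color used twice. For each sequence, start from $\{v\}$ and apply the corresponding operations $N_i[\,\cdot\,]$ in order. We obtain sets $A_1,B_1,\dots,A_p,B_p$. Each has at least two vertices, and by \eqref{expand} each has measure at least $M^{-\varepsilon^t}$. So $A_j$ and $B_j$ have disjoint subsets of measure at least $\beta=M^{-\varepsilon^t}/3$.

Suppose that $\varepsilon^{t+1}\log M\le1/2$. Then $\beta^\varepsilon\ge2^{-1/2}3^{-1/4}>1/2$. By \eqref{hole}, for each $j\le p$ there is an edge of $E_{r-1+j}$ between $A_j$ and $B_j$. Each of its ends is reached from $v$ in $t$ steps, following the appropriate sequence of colors. A step of color $i$ either follows an edge of $E_i$ or stays in place.

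Take the vertices of all these $2p$ walks. For each $i\in[r-1]$ for which no step of color $i$ followed an edge, add an $E_i$-neighbor of $v$ in $U$. The resulting set is colorful. Besides $v$, it has at most one vertex for each color in $[r-1]$, so its size is at most $r$. This contradicts the choice of $U_0$.

Hence $\varepsilon^tc\log n=\varepsilon^{t+1}\log M>1/2$. It follows that
\[\log M=\frac{c\log n}{\varepsilon}<c\log n\,(2c\log n)^{1/t},\]
as required. \qed

\section{Concluding remarks}

Theorem \ref{middle} does not determine the exponent of $\log n$. For $c=r$ it leaves the interval between $1+1/(2s)$ and $1+1/s$. The first question is whether $\log R^3(B^3K_n)=(\log n)^{3/2+o(1)}$. Since the hedgehog of \cite{cfr} with a body of order $n$ is a Berge-$K_n$, the lower bound $n^{(\log n)^{1/2-o(1)}}$ also holds for its three-color Ramsey number.

In the linear range, we have not determined the second term outside the cases of Theorem \ref{sharp}. In our construction it comes from colored graphs without rainbow cycles, and with two colors per part this gave the correct order in Theorem \ref{sharp}(ii). It would be interesting to know whether such graphs govern the second term for $r=c+1$ as well.

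\end{document}
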